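\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\bar{\Q}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\LO}{\Lambda^{O(1)}}

\title{Effective Galois bounds for one modular relation\\ on curves in $Y(1)^n$}
\author{Claude}
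\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papas proved an effective power lower bound for the degrees of CM points on curves in $Y(1)^n$ that satisfy a condition at the boundary. Under the same condition we extend the bound, with an absolute exponent, to all points satisfying a single modular relation between the two coordinates concerned. With no condition at the boundary, we prove it apart from $O(\log\log X)$ Galois orbits of level at most $X$. New cases of the Zilber--Pink conjecture follow.
\end{abstract}

\section{Introduction}

\subsection{Lower bounds for Galois orbits}

By Siegel's theorem, a singular modulus of discriminant $D$ has degree at least $c(\epsilon)|D|^{1/2-\epsilon}$. The classical proof does not compute $c(\epsilon)$, and Tatuzawa's effective version \cite{Tat} leaves out one quadratic field. Papas \cite{Pap} used G-functions to obtain an effective substitute on certain curves.

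We identify $Y(1)$ with $\A^1$ and write $E_j$ for an elliptic curve with invariant $j$. An irreducible curve $C\subset Y(1)^n$ over $\Qb$ is \textbf{Hodge generic} if no proper special subvariety contains it.

\begin{definition}
A pair $\{a,b\}$ of distinct indices is \textbf{admissible} for $C$ if the closure of $C$ in $X(1)^n$ has a point at which one of these two coordinates is $\infty$ and the other is either $\infty$ or a singular modulus.
\end{definition}

\begin{theorem}[Papas, \cite{Pap}]\label{papas}
If a smooth Hodge generic curve $C$ has an admissible pair, then its CM points satisfy $[\Q(s):\Q]\geq C_1\max_i|\disc\End(E_{s_i})|^{C_2}$, with effective positive constants depending on $C$.
\end{theorem}

For CM points more is known. K\"uhne \cite{Kuh} and Bilu--Masser--Zannier \cite{BMZ} bound them effectively on every Hodge generic curve. Moreover, the exclusion of Siegel zeros announced in \cite{OAI1}, and reproved in \cite{Kerr}, makes Siegel's bound itself effective. This accounts for the special hypersurfaces on which a coordinate is a singular modulus.

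\subsubsection{Points with a modular relation}

The remaining special hypersurfaces are given by $\Phi_N(s_a,s_b)=0$, where $\Phi_N$ is the modular polynomial. One expects their intersections with $C$ to have degree at least a power of $N$. This holds when the two coordinate functions have different degrees on $C$, by Habegger's height bound \cite{Hab}; see also \cite{HP}. Habegger conjectured that his bound holds for equal degrees as well.

For equal degrees, all the power lower bounds that we know of require \emph{two} relations. Daw and Orr \cite{DO} treat curves through $(\infty,\ldots,\infty)$. Other boundary conditions are treated in \cite{Pap24,DOP}, and Papas \cite{Pap26} has recently settled all curves in $Y(1)^3$.

\subsection{Our main results}

If $E_{s_a}$ and $E_{s_b}$ are isogenous, let $N_{ab}(s)$ be the least degree of an isogeny between them. The \textbf{complexity} $\Delta(s)$ is the largest of all the numbers $N_{ab}(s)$ that are defined and of the numbers $|\disc\End(E_{s_i})|$ for the CM coordinates of $s$.

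\begin{theorem}\label{main}
There is an absolute effective constant $C_2>0$ with the following property. Let $C\subset Y(1)^n$ be a Hodge generic curve and let $\{a,b\}$ be admissible for $C$. Then there is an effective $C_1>0$, depending on $C$, such that
\begin{equation}\label{bound}
[\Q(s):\Q]\geq C_1\Delta(s)^{C_2}
\end{equation}
for every $s\in C(\Qb)$ at which $E_{s_a}$ and $E_{s_b}$ are isogenous or are both CM.
\end{theorem}

This has the same boundary hypothesis as Theorem \ref{papas} and contains it. The new case is that of isogenous curves, where the points form an infinite set. For example, it applies to the symmetric curves $X^m+Y^m=1$ and $XY=1$. For such a curve, every non-CM point on $\Phi_N=0$ has degree at least $C_1N^{C_2}$.

Without the boundary hypothesis we prove a result in the spirit of Tatuzawa's.

\begin{theorem}\label{sparse}
Let $C\subset Y(1)^n$ be any Hodge generic curve, and let $a\neq b$ index two non-constant coordinates. There are effective $C_1,C_3>0$, depending on $C$, such that for every $X\geq2$ the points with $X\leq N_{ab}(s)\leq X^2$ that violate \eqref{bound} lie in at most $C_3$ Galois orbits. In particular, only $O(\log\log X)$ levels $N_{ab}(s)\leq X$ admit an exception.
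\end{theorem}

\begin{remark}
The statement one would most like is \eqref{bound} with neither a boundary hypothesis nor exceptions. It would imply the Zilber--Pink conjecture for all curves in $Y(1)^n$ over $\Qb$. We do not prove it. Remark \ref{last} explains the obstacle.
\end{remark}

\subsubsection{Connection to unlikely intersections}

By \cite{Pap26}, what remains of the Zilber--Pink conjecture for curves in $Y(1)^n$ is the case of two modular relations on disjoint pairs of coordinates. Our theorems bear on this case.

\begin{cor}\label{zp}
Let $n\geq4$ and let $C\subset Y(1)^n$ be a Hodge generic curve with no constant coordinate. Let $\Sigma$ be the set of its points that lie on special subvarieties of codimension two.
\begin{enumerate}
\item If of any two disjoint pairs of indices at least one is admissible, then $\Sigma$ is finite. This applies, for instance, when some boundary point of $C$ has at most one finite coordinate.
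\item In all cases, the points of $\Sigma$ with $\Delta(s)\leq X$ lie in $O(\log\log X)$ Galois orbits as $X\to\infty$.
\end{enumerate}
\end{cor}

\subsection{Summary}

Section \ref{s2} sets up the problem on a plane curve and states the height bounds behind both theorems. Section \ref{s3} studies the covers that parametrize isomorphisms between the $\ell$-torsion of the two elliptic curves. An isogeny point lifts to almost all of them with essentially the same degree. Ellenberg, Hall and Kowalski \cite{EHK} used these covers, with Faltings's theorems, for points of bounded degree.

In Section \ref{s4} we show that, for an admissible pair, the boundary of the cover has a Galois-stable part which the lifted point can only approach in two ways. One is ruled out by a congruence on $\ell$. The other contributes very little, because it makes an intermediate isogenous curve too degenerate.

Section \ref{s5} proves the height bounds. The first uses Runge's method, in the tradition of \cite{Bom} and, for modular curves, \cite{BP}. The second uses an auxiliary polynomial at three points, as in the Thue--Siegel method, followed by a descent on dimension. A descent of this kind, for solutions of differential equations, appears in \cite{OAI2}. Isogeny invariance of heights is used as in \cite{Hab}, and Tate uniformization at the finite places as in \cite{DO}. Section \ref{s6} deduces the results stated above.

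\subsection{Notation}

We write $h$ for the absolute logarithmic affine height. Absolute values extend the usual ones on $\Q$, and sums over the places $v$ of a number field $K$ carry the weights $[K_v:\Q_v]/[K:\Q]$. Liouville's inequality is $\bigl|\log|\beta|_v\bigr|\leq[\Q(\beta):\Q]h(\beta)$ for $\beta\neq0$.

Constants implied by $\ll$ and $\asymp$ are effective and depend only on the fixed curve and the choices made in \S\ref{setting}. Constants in exponents, as in $B^{O(1)}$, are effective and absolute.

\section{Recollections and height bounds}\label{s2}

\subsection{Our setting}\label{setting}

Fix an irreducible curve in $Y(1)^2$ over $\Qb$ whose coordinates $j_1,j_2$ are non-constant and satisfy no modular equation. Let $S'$ be its smooth projective model and let $s_0\in S'$ be a pole of $j_1$. Put $j^0=j_2(s_0)$. We say that $s_0$ has
\begin{center}
type I if $j^0=\infty$,\quad type II if $j^0$ is a singular modulus,\quad type III otherwise.
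\end{center}
By Riemann--Roch there is a function $x$ on $S'$ whose only zero is $s_0$. Let $e$ be its degree, and let $k$ be a number field over which all these data are defined.

Let $S\subset S'$ be a dense open subset, defined over $k$ and embedded in $Y(1)^2$, on which $x\neq0,\infty$, $j_2\neq j^0$ and $j_1,j_2\notin\{0,1728,\infty\}$. Fix elliptic schemes $\CE_1,\CE_2$ over $S$ with invariants $j_1,j_2$.

An \textbf{isogeny point} is a point $s\in S(\Qb)$ at which the two fibers are isogenous. We fix an isogeny $\phi:\CE_{1,s}\to\CE_{2,s}$ of least degree $N=N(s)$, which is cyclic, and put
\[
d(s)=\max\{2,[k(s):\Q]\},\qquad h(s)=\max\{1,h(x(s))\}\asymp 1+h(j_i(s)).
\]
The Galois group acts on the lattice of homomorphisms through a finite subgroup of $\mathrm{GL}_2(\Z)$ or $\{\pm1\}$. Hence $\phi$ is defined over a field $K\supset k(s)$ with $[K:\Q]\ll d(s)$.

We use the following standard facts.
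\begin{itemize}
\item[(F1)] Up to sign, $\Phi_m$ is monic of degree at least $m$ in each variable. Its degree and height are $\ll m^2$ \cite{Coh}. Taking a resultant gives $h(s)\ll N(s)^2$.
\item[(F2)] Two isogenous elliptic curves over a field of degree at most $d$, whose invariants have height at most $h$, with $d,h\geq1$, admit an isogeny of degree $\ll(dh)^3$. This is the Masser--W\"ustholz estimate, in a weak form of \cite[Th\'eor\`eme 1.4]{GR}.
\item[(F3)] If $E\to E'$ has degree $m$, then $h(j(E'))\ll1+h(j(E))+\log m$. Indeed, the stable Faltings height changes by at most $\frac12\log m$, and it is comparable with $h(j)$ \cite{Sil}.
\end{itemize}
If $f\in k(S)$ has a pole at $s_0$, then $1/x$ is integral over $k[f]$. Therefore
\begin{equation}\label{int}
\log^+|1/x(s)|_v\ll\log^+|f(s)|_v+\gamma_v,
\end{equation}
where $\gamma_v$ depends only on the place of $k$ below $v$ and is zero for almost all places of $k$. We apply this to $j_1$, to $j_2$ in type I, and to $1/(j_2-j^0)$ in types II and III.

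\subsection{Sizes of polynomials}

The \textbf{size} of a polynomial over $\Qb$ is the maximum of $2$, its degree, and the height of its coefficient vector. The number of variables will always be at most eight. From polynomials of size at most $B$, the following operations produce polynomials of size $B^{O(1)}$:
\begin{itemize}
\item sums and products of at most $B$ terms, and determinants of order at most $B$;
\item quotient and remainder on division by a polynomial monic in one variable;
\item passage to a suitably normalized factor, by Gelfond's inequality.
\end{itemize}
In particular, the roots of a nonzero polynomial in one variable have height $B^{O(1)}$.

Next consider $p$ homogeneous linear equations in $u\leq B$ unknowns, with coefficients of height at most $B$ in a finite extension $k'$ of $k$. If $p[k':k]<u$, there is a nonzero solution in $k^u$ of height $B^{O(1)}$. To see this, adjoin the conjugate equations and apply Cramer's rule. The reduced echelon basis of the solution space is defined over $k$.

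We also need a weak form of Eisenstein's theorem.

\begin{lemma}\label{eis}
Let $M\in\Qb[x,W]$ be monic in $W$ and of size at most $B$. Let $M'\in\Qb[[x]][W]$ be a monic factor of $M$. For $T\leq B$, the truncation of $M'$ modulo $x^T$ has size $B^{O(1)}$.
\end{lemma}
\begin{proof}
We may assume that $M'$ is irreducible. Its roots are power series $f$ in $t=x^{1/\deg M'}$, and it suffices to bound the height of $f^{(i)}(0)$ for $i\leq B^2$. Let $G(t,W)$ be an irreducible polynomial with $G(t,f)=0$. We may take it of size $B^{O(1)}$. Then $f^{(i)}=P_i(t,f)/G_W(t,f)^{2i}$, where $P_0=W$ and
\[
P_{i+1}=(G_W\,\partial_tP_i-G_t\,\partial_WP_i)G_W-2iP_i(G_{Wt}G_W-G_{WW}G_t).
\]
Write $|\cdot|_v$ for the largest absolute value of a coefficient. Each step increases $\log^+|P_i|_v$ by at most $2\log^+|G|_v$, plus $O(\log B)$ if $v$ is archimedean. So $P_i$ has size $B^{O(1)}$.

The resultant in $W$ of $G$ and $G_W^{2i}Z-P_i$ is a nonzero polynomial in $t,Z$ of size $B^{O(1)}$. It vanishes at $Z=f^{(i)}$. Divide it by the largest possible power of $t$ and set $t=0$. The result is a nonzero polynomial with the root $f^{(i)}(0)$.
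\end{proof}

\subsection{Height bounds}

\begin{theorem}\label{height}
There is an absolute effective constant $A$ such that the following hold.
\begin{enumerate}
\item In types I and II, every isogeny point satisfies $h(s)\ll d(s)^A$.
\item In type III, for each $X\geq2$, the isogeny points with $h(s)>d(s)^A$ and $X\leq N(s)\leq X^2$ lie in $\ll1$ orbits of $\Gal(\Qb/k)$.
\end{enumerate}
\end{theorem}

\section{Covers of prime level}\label{s3}

\subsection{Monodromy}

Let $f$ be a non-constant meromorphic function on a compact connected Riemann surface $\Gamma$. Remove a finite set containing $f^{-1}\{0,1728,\infty\}$. Then the multivalued function $j^{-1}\circ f$ has a monodromy representation with values in $\PSL_2(\Z)$. Its image has index at most $\deg f$.

\begin{lemma}\label{mono}
Let $f_1,f_2$ be non-constant functions on $\Gamma$ of degree at most $D$, where $D\geq2$, that satisfy no modular equation. Let $\rho_1,\rho_2$ be their monodromy representations. There is a positive integer $\mathfrak d\leq\exp(D^{O(1)})$ such that $(\rho_1,\rho_2)$ maps onto $\PSL_2(\F_\ell)^2$ for every prime $\ell\nmid\mathfrak d$.
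\end{lemma}
\begin{proof}
We first find generators with small monodromy. Let $Z\subset\C$ be a finite set containing the finite critical values of $f_1$ and the finite images under $f_1$ of the removed points. The group $\pi_1(\C\setminus Z)$ is generated by triangles with a common vertex, which we may take in general position. By Schreier's lemma, a subgroup of index at most $D$ is generated by words of length at most $2D$. So the fundamental group of the punctured surface is generated by lifts of closed polygons with at most $6D$ sides.

The functions $f_1,f_2$ satisfy an irreducible equation $P(f_1,f_2)=0$ of degree at most $2D$. Parametrize a side by $z_0+tz_1$. A point of its lift at which $f_2$ is real gives a real solution $(t,u)$ of $P(z_0+tz_1,u)=0$. By general position there are finitely many solutions, and by B\'ezout's theorem there are $O(D^2)$. So each generator meets $f_1^{-1}(\R)\cup f_2^{-1}(\R)$ in $O(D^3)$ points.

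The set $j^{-1}(\R)$ cuts the upper half plane into the chambers of the reflection group $\PGL_2(\Z)$. Hence the image of a generator under $\rho_i$ is a product of $O(D^3)$ of the three standard reflections. Its entries are at most $\exp(O(D^3))$.

By Andr\'e's theorem \cite[Theorem 1]{And}, the connected algebraic monodromy group is normal in the derived generic Mumford--Tate group. As there is no modular equation and both functions are non-constant, the image of $(\rho_1,\rho_2)$ is Zariski dense in $\PGL_2^2$. Under the two adjoint representations it therefore spans $M_3(\Q)\times M_3(\Q)$. The spans of the words of length at most $i$ increase strictly until they stabilize, so the words of length at most $18$ already span. Choose $18$ independent ones. Let $\mathfrak d$ be $6\cdot D!$ times the absolute value of their determinant.

Let $\ell\nmid\mathfrak d$. The simple group $\PSL_2(\F_\ell)$ is generated by elements of order $\ell>D$, so it has no proper subgroup of index at most $D$. Thus each $\rho_i$ is onto modulo $\ell$. If the pair were not onto, Goursat's lemma would make its image the graph of an automorphism. Every such automorphism is conjugation by an element of $\PGL_2(\F_\ell)$. The adjoint span modulo $\ell$ would then have dimension at most $9$, contrary to $\ell\nmid\mathfrak d$.
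\end{proof}

\subsection{The covers and their equations}

From now on $\ell$ is a prime exceeding a sufficiently large effective constant that depends on the data of \S\ref{setting}. This lets us absorb such constants into $\ell^{O(1)}$.

For $N$ prime to $\ell$, let $S_{\ell,N}\to S$ be the cover whose points are the pairs $(t,\pm\psi)$, where $\psi:\CE_{1,t}[\ell]\to\CE_{2,t}[\ell]$ is an isomorphism that raises the Weil pairing to the power $N$. It is defined over $k$ and is finite \'etale of degree $R=\ell(\ell^2-1)/2$. It is geometrically irreducible by Lemma \ref{mono}. An isogeny point with $N(s)=N$ lifts to the point
\[
Q=(s,\pm\phi)\in S_{\ell,N}(K).
\]

\begin{lemma}\label{eqn}
There is a regular function $w$ on $S_{\ell,N}$ that generates its function field over $k(x)$, and whose monic minimal polynomial $M(x,W)$ lies in $k[x,W]$ and has size $\ell^{O(1)}$. The degree of $M$ in $W$ is $\delta=eR$.
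\end{lemma}
\begin{proof}
Choose a nonzero $\Pi\in\CO_k[x]$, independent of $\ell$, such that $\Pi j_1$ and $\Pi j_2$ are integral over $\CO_k[x]$. Put
\[
w=\Pi^{(\ell+1)^2}\Bigl(u_1j_1+u_2j_2+\prod_H\bigl(u_3+u_4\,j(\CE_{1,t}/H)+j(\CE_{2,t}/\psi H)\bigr)\Bigr),
\]
where $H$ runs over the $\ell+1$ subgroups of order $\ell$.

At a generic point, this polynomial in $u_1,\ldots,u_4$ determines $t$ and the map $H\mapsto\psi H$, and hence $\pm\psi$. So its $\delta$ conjugates over $k(x)$ are distinct. The product of their differences has degree $\ell^{O(1)}$. We can therefore choose integers $u_i$ of absolute value $\ell^{O(1)}$ for which the conjugates remain distinct.

By the modular equation of level $\ell$, the functions $\Pi^{\ell+1}j(\CE_i/H)$ are integral over $\CO_k[x]$. Hence $M\in\CO_k[x,W]$. The same equation and (F1) show that, for every embedding of $k$ and every $x\in\C$, the roots of $M(x,W)$ have absolute value at most $(2+|x|)^{\ell^{O(1)}}$. Cauchy's inequality now bounds the degree and the coefficients of $M$.
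\end{proof}

It follows that there is a positive integer $B=\ell^{O(1)}$ such that, at every algebraic point of $S_{\ell,N}$,
\begin{equation}\label{wbound}
\log^+|w|_v\leq B\log^+|x|_v+\epsilon_v,\qquad \textstyle\sum_v\epsilon_v\leq B,
\end{equation}
where $\epsilon_v\geq0$ depends only on the place of $k$ below $v$.

\begin{lemma}\label{factor}
In type III there is an extension $k_\ell/k$ of degree $\ll\ell^4$, independent of $N$, such that the irreducible factors of $M$ in $k_\ell[[x]][W]$ have degree $\ll\ell$.
\end{lemma}
\begin{proof}
Fix a finite extension $\mathcal K$ of the completion of $k(S)$ at $s_0$, over which $\CE_1$ is a Tate curve with parameter $q$ and $\CE_2$ has good reduction $E^0$. Let $k_\ell$ be generated over the residue field of $\mathcal K$ by $E^0[\ell]$. It contains the $\ell$-th roots of unity. So the $\ell$-torsion of both curves is rational over $\mathcal Kk_\ell(q^{1/\ell})$, which has degree $\ll\ell$ over $k_\ell((x))$. Since $s_0$ is the only zero of $x$, every root of $M$ lies in a field of this form, for one of the embeddings of $\mathcal K$ over $k((x))$. Replacing $k_\ell$ by the compositum of its conjugates over $k$ is not needed if the residue field of $\mathcal K$ is $k$, and we arrange this by enlarging $k$ once and for all. Then $k_\ell/k$ is Galois and the same bound holds for every root.
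\end{proof}

\section{Proximity to the boundary}\label{s4}

Throughout this section $s$ is an isogeny point, $\xi=x(s)$, and $v$ runs over the places of $K$. Note that $h(\xi)=\sum_v\log^+|1/\xi|_v$.

\subsection{Finite places in types II and III}

Let $\mathcal V$ consist of the archimedean places of $k$ and the places at which $j^0$ is not integral. In type II there are only the archimedean ones.

\begin{lemma}\label{finite}
In types II and III, the places not above $\mathcal V$ contribute $\ll1$ to $h(\xi)$.
\end{lemma}
\begin{proof}
If $|j_1(s)|_v\leq1$, apply \eqref{int} to $j_1$. Otherwise $|j_2(s)|_v>1$, because potentially good reduction is invariant under isogeny. Then $|j_2(s)-j^0|_v>1$, and we apply \eqref{int} to $1/(j_2-j^0)$.
\end{proof}

\subsection{Good places in types I and II}

Fix a small $r>0$. For each embedding of $k$ in $\C$, the set $\{|x|\leq r\}$ is then a disc around $s_0$ whose other points lie in $S$. On it we write $j_i=j(\tau_i)$, with $\im\tau_1\geq2$ and $\im\tau_1\asymp\log|1/x|$. In type I we choose $\tau_2$ in the same way. In type II we choose $\tau_2$ in a small neighborhood of a quadratic number $\tau^0$ with $j(\tau^0)=j^0$. We denote by $a^0>0$ the leading coefficient of the primitive equation of $\tau^0$.

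Call an archimedean place \textbf{close} if $|\xi|_v<r$. At such a place, $\phi$ is a map $\C/(\Z+\tau_1\Z)\to\C/(\Z+\tau_2\Z)$ given by multiplication by a number
\[
\alpha=m_1\tau_2+m_2,\qquad m_1,m_2\in\Z,\qquad|\alpha|^2\im\tau_1=N\im\tau_2.
\]
Hence $|m_1|,|m_2+m_1\mathrm{Re}\,\tau_2|\ll\sqrt N$. Define the integer
\[
\nu_v=m_1\ \text{ in type I},\qquad \nu_v=a^0|m_1\tau^0+m_2|^2\ \text{ in type II}.
\]
In both cases $|\nu_v|\ll N$. Call $v$ \textbf{good} if it is close and $\nu_v\neq0$. Every other place, finite or not, is \textbf{bad}.

\begin{prop}\label{bad}
In types I and II we have $\sum_{v\ \mathrm{bad}}\log^+|1/\xi|_v\ll1+N^{-1/4}h(s)$.
\end{prop}
\begin{proof}
The archimedean places that are not close contribute $\ll1$. In type II every close place is good, so Lemma \ref{finite} finishes the proof.

Assume type I. For $a\mid N$, let $J_a\in K$ be the invariant of the quotient of $\CE_{1,s}$ by the unique subgroup of order $a$ of $\ker\phi$. By (F3), $h(J_a)\ll h(s)+\log N$.

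Let $v$ be finite. By \eqref{int} we may assume $|j_1(s)|_v>1$. Then both curves are Tate curves over $\bar K_v$, with parameters $q_1,q_2$. Up to sign, $\phi$ is induced by $z\mapsto z^a$, where $q_1^a=q_2^b$ and $ab=N$. Its kernel contains $\mu_a$, so $J_a$ is the invariant of the Tate curve with parameter $q_1^a$. Thus
\[
\log|J_a|_v=a\log|j_1(s)|_v=b\log|j_2(s)|_v\geq\sqrt N\min_i\log|j_i(s)|_v.
\]

Now let $v$ be close with $m_1=0$. Then $\alpha=\pm a$ with $a\tau_1\in b\tau_2+\Z$ and $ab=N$. In this case $J_a=j(a\tau_1)$, and
\[
\log|J_a|_v\gg a\im\tau_1=b\im\tau_2\geq\sqrt N\min_i\im\tau_i.
\]

In both cases, using \eqref{int} in the first, we obtain
\[
\log^+|1/\xi|_v\ll N^{-1/2}\sum_{a\mid N}\log^+|J_a|_v+\gamma_v.
\]
Sum over $v$, and use that $N$ has $\ll N^{1/4}$ divisors.
\end{proof}

\subsection{Degenerate boundary points}

Assume type I or II. In type II, suppose also that $\ell$ splits in $\End(E_{j^0})$.

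Consider a point above $s_0$ on the smooth completion of $S_{\ell,N}$. Over an algebraic closure of its local field, $\CE_1$ is a Tate curve and has the subgroup $\mu_\ell$. We call the point \textbf{degenerate} if
\begin{itemize}
\item in type I, $\psi(\mu_\ell)$ is the subgroup $\mu_\ell$ of the Tate curve $\CE_2$;
\item in type II, the reduction of $\psi(\mu_\ell)$ is stable under $\End(E_{j^0})$.
\end{itemize}
This definition is invariant under field automorphisms. So the set of degenerate points is stable under $\Gal(\Qb/k)$ and is compatible with every embedding into $\C$. It is non-empty, because a suitable line exists in $\CE_2[\ell]$ and $\mathrm{SL}_2(\F_\ell)$ acts transitively on lines.

Over $\C$, the part of the completed cover where $|x|\leq r$ is a disjoint union of discs, one around each point above $s_0$.

\begin{lemma}\label{disc}
If $v$ is close and $\ell\nmid\nu_v$, then at $v$ the point $Q$ lies in the disc around a non-degenerate point.
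\end{lemma}
\begin{proof}
Move $Q$ to the center of its disc, continuing $\tau_1$ and $\tau_2$. The subgroup $\mu_\ell$ of $\CE_1$ is generated by $1/\ell$. Along the path, $\psi(\mu_\ell)$ is generated by $(m_1\tau_2+m_2)/\ell$. In type I, this subgroup is $\mu_\ell$ exactly when $\ell\mid m_1$.

In type II, $\tau_2$ tends to $\tau^0$, and the endomorphism ring is $\Z[a^0\tau^0]$. Put $\omega=m_1\tau^0+m_2$. The line spanned by $\omega$ modulo $\ell$ is stable exactly when $\ell$ divides the determinant of $(\omega,a^0\tau^0\omega)$ in the basis $(1,\tau^0)$. That determinant is $a^0|\omega|^2=\nu_v$.
\end{proof}

\section{Proof of the height bounds}\label{s5}

\subsection{Types I and II}

\begin{proof}[Proof of Theorem \ref{height}(1)]
Write $d=d(s)$ and $h=h(s)$. The nonzero integer $N\prod_{v\ \mathrm{good}}\nu_v$ has logarithm $\ll d\log(3N)$ in absolute value. By the prime number theorem for a fixed modulus, we can choose a prime
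\[
\ell\ll d\log(3N)
\]
that does not divide it, is as large as \S\ref{s3} requires, and in type II splits in $\End(E_{j^0})$.

\textbf{Step 1: The auxiliary function.} Each root of $M$ over $k((x))$ is centered at a point above $s_0$. The roots centered at non-degenerate points give a monic factor $M'\in k[[x]][W]$. Since degenerate points exist, $\deg M'\leq\delta-1$.

With $B$ as in \eqref{wbound}, put $L=\delta^2B$ and $T=L+\delta B$. We look for
\[
F=\sum_{i<\delta}f_i(x)W^i,\qquad f_i\in k[x],\quad\deg f_i\leq L,
\]
whose remainder modulo $M'$ is divisible by $x^{T+1}$. There are $\delta(L+1)$ unknowns and at most $(\delta-1)(T+1)<\delta(L+1)$ equations. By Lemma \ref{eis} there is a solution $F\neq0$ of size $\ell^{O(1)}$. The function $F(x,w)/x^{T+1}$ is regular at every non-degenerate point.

\textbf{Step 2: The product formula.} Put $\beta=F(\xi,w(Q))/\xi^T\in K$. If $\beta=0$, then $\xi$ is a root of the resultant of $M$ and $F$. That resultant is nonzero because $M$ is irreducible and $\deg_WF<\delta$. So in this case $h\leq\ell^{O(1)}$.

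Suppose $\beta\neq0$. By \eqref{wbound} and the choice of $T$, at every place
\[
\log|\beta|_v\leq T\log^+|1/\xi|_v+\epsilon'_v,\qquad\epsilon'_v\geq0,\quad\textstyle\sum_v\epsilon'_v\leq\ell^{O(1)}.
\]
At a good place, Lemma \ref{disc} shows that $F(x,w)/x^{T+1}$ is holomorphic on the disc containing $Q$. On the boundary of this disc $|x|=r$, so the function is at most $\exp(\ell^{O(1)})$ there. The maximum principle gives
\[
\log|\beta|_v\leq-\log|1/\xi|_v+\ell^{O(1)}.
\]
Let $\lambda_{\mathrm{good}}$ and $\lambda_{\mathrm{bad}}$ be the contributions of the good and the bad places to $h(\xi)$. The product formula yields $\lambda_{\mathrm{good}}\leq T\lambda_{\mathrm{bad}}+\ell^{O(1)}$. By Proposition \ref{bad}, there is an absolute $A'$ such that, whether or not $\beta=0$,
\[
h\leq\ell^{A'}(1+N^{-1/4}h).
\]

\textbf{Step 3: Conclusion.} If $N^{1/4}\geq2\ell^{A'}$, then $h\leq2\ell^{A'}$. Otherwise (F1) gives $h\ll\ell^{8A'}$. In both cases $h\ll(d\log(3N))^{8A'}$. By (F2), $\log(3N)\ll\log(dh)$. Hence $h\ll d^{O(1)}$.
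\end{proof}

\subsection{Type III}

Three isogeny points of small degree and comparable height cannot all be very close to $s_0$.

\begin{prop}\label{three}
There is an absolute effective constant $A_0$ with the following property. Assume type III, and let $v$ be an absolute value on $\Qb$ above a place in $\mathcal V$. Let $\Lambda$ be an integer exceeding an effective constant that depends on the data of \S\ref{setting}, and let $\lambda\geq\Lambda^{A_0}$. Then there are no three isogeny points $s_1,s_2,s_3$ with distinct values of $j_2$ such that
\[
d(s_i)\leq\Lambda,\qquad\log N(s_i)\leq\Lambda,\qquad h(s_i)\leq\Lambda\lambda,\qquad\log|x(s_i)|_v\leq-\lambda.
\]
\end{prop}
\begin{proof}
Suppose that there are. Put $\mathbf s=(s_1,s_2,s_3)\in S^3$ and $\xi_i=x(s_i)$. Let $x_i$ denote the function $x$ on the $i$-th factor.

For $0\leq\kappa\leq3$, a \emph{system of dimension $\kappa$} consists of linear forms $y_1,y_2,y_3$ in $x_1,x_2,x_3$, given by a matrix in $\mathrm{GL}_3(\Z)$, together with polynomials
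\[
G_i\in k[y_1,\ldots,y_i]\qquad(\kappa<i\leq3).
\]
We require that $G_i$ be monic in $y_i$ and vanish at $\mathbf s$, and that all the forms and polynomials have size $\LO$. The forms $y_i=x_i$ give a system of dimension $3$. We will show that a system of dimension $\kappa$ forces $\kappa\geq1$ and produces a system of dimension $\kappa-1$. This is a contradiction. The exponents $O(1)$ grow at each of the three stages but do not depend on $A_0$, which we choose last.

\textbf{Step 1: The variety.} The algebra $\mathcal R=k[y_1,y_2,y_3]/(G_i)$ is free over $k[y_1,\ldots,y_\kappa]$, of rank $\theta\leq\LO$. Let $V$ be a geometric irreducible component through $\mathbf s$ of the locus defined by the $G_i$ in $S^3$. This locus is cut out by $3-\kappa$ equations, and its fibers over $\A^\kappa$ have at most $e^3\theta$ points. So $V$ has dimension $\kappa$ and dominates $\A^\kappa$.

The characteristic polynomial $\chi_i(y_1,\ldots,y_\kappa;Z)$ of $x_i$ on $\mathcal R$ is monic in $Z$ and has size $\LO$. If $x_i$ were constant on $V$, then $\xi_i$ would be a root of $\chi_i(0;Z)$. Liouville's inequality would give $\lambda\leq\LO$, which is false. So no $x_i$ is constant on $V$, and in particular $\kappa\geq1$.

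\textbf{Step 2: The choice of $\ell$.} Take a point of $V(\C)$ that is generic over $\Qb$, and a line in general direction through its image in $\A^\kappa$. Let $\Gamma$ be the smooth projective model of the component through this point of the preimage of the line in $V$. The $x_i$ are non-constant on $\Gamma$, and the equations $\chi_i$ show that they have degree $\LO$. The same holds for the six functions $j_{1,i}$ and $j_{2,i}$ obtained from $j_1$ and $j_2$ on the three factors.

We claim that $j_{2,i}$ satisfies no modular equation on $\Gamma$ with any of the other five functions. Such an equation $\Phi_m=0$ would have $m\leq\LO$, by comparing degrees. By genericity it would hold on $V$, and so at $\mathbf s$. Now \eqref{int} gives
\[
\log|j_1(s_i)|_v\gg\lambda,\qquad-\log|j_2(s_i)-j^0|_v\gg\lambda\qquad(i=1,2,3).
\]
If the other function is $j_{1,i'}$, then $\log|j_1(s_{i'})|_v\leq\LO$ because $\Phi_m$ is monic. This is impossible. If it is $j_{2,i'}$, then $|\Phi_m(j^0,j^0)|_v$ is smaller than Liouville's inequality allows for a nonzero number. So $\Phi_m(j^0,j^0)=0$, and $m=1$ because $j^0$ is not a singular modulus. Then $j_2(s_i)=j_2(s_{i'})$, contrary to our assumption. This proves the claim.

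Choose a prime $\ell$ with $\theta\Lambda^{10}\leq\ell\leq\LO$ that divides neither the $N(s_i)$ nor the integers $\mathfrak d$ of Lemma \ref{mono} for these pairs of functions. Consider the monodromy group of $\Gamma$ in $\PSL_2(\F_\ell)^6$. The kernel of its projection to any factor other than that of $j_{2,i}$ maps onto the factor of $j_{2,i}$. An iterated commutator of these five kernels lies in all of them, and it still maps onto that factor, which is perfect. So the monodromy group contains each of the three factors belonging to the $j_{2,i}$.

These three factors act transitively on a fiber of $\prod_iS_{\ell,N(s_i)}\to S^3$. As $\Gamma$ meets the smooth locus of $V$, the preimage $\tilde V$ of $V$ is irreducible. It contains the lift $\mathbf Q=(Q_1,Q_2,Q_3)$ of $\mathbf s$.

Let $w_i$ and $M_i$ be given by Lemma \ref{eqn} for the three covers. The function $w_i$ separates the points of a general fiber over $S$, and $V$ dominates each factor $S$. By Vandermonde's determinant,
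\begin{equation}\label{indep}
w_1^{a_1}w_2^{a_2}w_3^{a_3}\quad(0\leq a_i<R)\quad\text{are linearly independent over }\Qb(V).
\end{equation}

\textbf{Step 3: Local factors.} Put $L=RB$ and $T=\Lambda^6L$, with $B$ as in \eqref{wbound} for all three covers. Factor $M_i$ as in Lemma \ref{factor}, and truncate the factors modulo $x^{\delta T}$. By Lemma \ref{eis} the truncations have size $\LO$. Their product differs from $M_i$ by a multiple of $x^{\delta T}$.

Evaluate at $Q_i$, where $M_i$ vanishes and $|w_i|_v\leq\exp(\LO)$. All coefficients lie in $k_\ell$, which has degree $\LO$, so they too are at most $\exp(\LO)$ at $v$. Hence the product is at most $\exp(\LO-\delta T\lambda)$. There are at most $\delta$ factors, so one of the truncations, say $M_i^*$, satisfies
\begin{equation}\label{small}
\log|M_i^*(\xi_i,w_i(Q_i))|_v\leq\LO-T\lambda.
\end{equation}
It is monic in $W$ of degree $\ll\ell$.

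\textbf{Step 4: The auxiliary polynomial.} We look for
\[
F=\sum_{0\leq a_1,a_2,a_3<R}f_{a}(y_1,\ldots,y_\kappa)\,W_1^{a_1}W_2^{a_2}W_3^{a_3},\qquad\deg f_a\leq L,
\]
with coefficients in $k$. Divide $F$ by the three polynomials $M_i^*(x_i,W_i)$, and then by $G_3,\ldots,G_{\kappa+1}$ in turn. We require that the remainder contain no monomial of degree less than $T$ in $y_1,\ldots,y_\kappa$.

This imposes $\ll\ell^3\theta T^\kappa$ linear equations with coefficients in $k_\ell$. Their number, multiplied by $[k_\ell:k]$, is $\ll\ell^7\theta\Lambda^{18}L^\kappa$. The number of unknowns is at least $R^3L^\kappa/6\gg\ell^9L^\kappa$. Since $\ell\geq\theta\Lambda^{10}$ and $\Lambda$ is large, there is a solution $F\neq0$ of size $\LO$. The quotients and the remainder also have size $\LO$.

Put $\beta=F(\mathbf Q)$. The $G_i$ vanish at $\mathbf s$, and $\log|y_i(\mathbf s)|_v\leq\LO-\lambda$. Together with \eqref{small} this gives
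\[
\log|\beta|_v\leq\LO-\Lambda^6L\lambda.
\]
On the other hand, $\beta$ has degree at most $\Lambda^4$. By \eqref{wbound} and $L=RB$,
\[
h(\beta)\leq(L+RB)\sum_ih(\xi_i)+\LO\leq6L\Lambda\lambda+\LO.
\]
For $A_0$ large enough, Liouville's inequality forces $\beta=0$.

\textbf{Step 5: The descent.} The algebra $\mathcal R[W_1,W_2,W_3]/(M_1,M_2,M_3)$ is free over $k[y_1,\ldots,y_\kappa]$, of rank $\LO$. Write the characteristic polynomial of $F$ on it as $Z^b\chi(Z)$ with $\chi(0)\neq0$. It has size $\LO$.

This algebra maps to the ring of regular functions on $\tilde V$, which is a domain. By \eqref{indep}, $F$ is nonzero there. So the Cayley--Hamilton theorem gives $\chi(F)=0$ on $\tilde V$. Evaluating at $\mathbf Q$, we find that the nonzero polynomial $\chi(0)\in k[y_1,\ldots,y_\kappa]$ vanishes at $\mathbf s$.

Replace $y_i$ by $y_i-c_iy_\kappa$ for $i<\kappa$, with suitable integers $0\leq c_i\leq\deg\chi(0)$. After division by a constant, $\chi(0)$ becomes monic in $y_\kappa$, and we take it as $G_\kappa$. The earlier $G_i$ remain monic in $y_i$. This is a system of dimension $\kappa-1$.
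\end{proof}

\begin{proof}[Proof of Theorem \ref{height}(2)]
Take $A\geq4A_0$, and call an isogeny point exceptional if $h(s)>d(s)^A$. Exceptional points of bounded height have bounded degree, so there are $\ll1$ of them.

By (F1) and (F2), an exceptional point satisfies $N(s)^{1/6}\ll h(s)\ll N(s)^2$. The remaining heights that occur for $X\leq N(s)\leq X^2$ are thus covered by $\ll1$ intervals $[Y,Y^{1+1/A}]$ with $Y$ large. Fix one such interval.

Extend each place in $\mathcal V$ to $\Qb$. By Lemma \ref{finite}, an exceptional point with height in the interval has a conjugate over $k$ that satisfies $\log|x|_v\leq-\lambda$ at one of these finitely many absolute values, where $\lambda=Y/(2|\mathcal V|)$. Put $\Lambda=\lceil Y^{2/A}\rceil$. For large $Y$ we have $\lambda\geq\Lambda^{A_0}$, and the point satisfies the four inequalities of Proposition \ref{three}. So for each $v$ at most two values of $j_2$ occur. This leaves at most $2|\mathcal V|\deg j_2$ orbits.
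\end{proof}

\section{Effective Galois bounds}\label{s6}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sparse}]
Project $C$ to the coordinates $a$ and $b$. Both are non-constant; for an admissible pair this follows from Hodge genericity. The image is therefore a curve as in \S\ref{setting}, and the projection has finite fibers of bounded size. The finitely many points that do not lie above $S$ are absorbed into $C_1$.

If the pair is admissible, we can order it and choose $s_0$ of type I or II. Otherwise we choose any pole of $j_1$.

Let $s\in C(\Qb)$ have degree $d$, and put $h=1+\max_ih(s_i)$. Each coordinate is algebraic over the $a$-th, so $h\ll1+h(s_a)$. If $E_{s_a}$ and $E_{s_b}$ are isogenous, Theorem \ref{height} gives $h\ll d^A$. In type III this holds apart from the orbits counted there. If both curves are CM, we use \cite{Kuh,BMZ}: the CM points of a non-special plane curve with non-constant coordinates are effectively bounded. So $h\ll1$ in that case.

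By (F2), every minimal isogeny degree between two coordinates of $s$ is $\ll(dh)^3$. A singular modulus of discriminant $D$ has a conjugate of absolute value $e^{\pi\sqrt{|D|}}+O(1)$, so each CM coordinate has $|D|\ll(dh)^2$. Hence $\Delta(s)\ll d^{3A+3}$. This is \eqref{bound} with $C_2=1/(3A+3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zp}]
We use two known results. The first is \cite{Pap26}: a Hodge generic curve in $Y(1)^3$ has only finitely many points on special curves. The second is the counting argument of Habegger and Pila \cite{HP}, in the form used in \cite{DO}. It states that, for fixed $c,\epsilon>0$, a Hodge generic curve has only finitely many points that satisfy modular relations of levels $N,N'$ on two different pairs of coordinates and have degree at least $c\max\{N,N'\}^\epsilon$.

By the first result, all but finitely many points of $\Sigma$ satisfy modular relations on two disjoint pairs. By the second, only finitely many of these satisfy \eqref{bound}. Part (1) now follows from Theorem \ref{main}, and part (2) from Theorem \ref{sparse}.
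\end{proof}

\begin{remark}\label{last}
We end with two comments on the constants and on the exceptions. The exponent $C_2$ can be computed from the proof, but it is very small, and we have not tried to optimize it. We claim no effectivity in Corollary \ref{zp}, which is the only result here that depends on a preprint.

The exceptions in Theorem \ref{sparse} come from type III. There Serre's open image theorem shows that, for large $\ell$, the Galois group acts transitively on the points of the cover above $s_0$. No analogue of the degenerate points is then available for Runge's method. Proposition \ref{three} makes the exceptions repel each other, but it does not exclude a sequence of them whose heights grow very rapidly.
\end{remark}

\begin{thebibliography}{OAI26b}
\bibitem[And92]{And} Y. Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, \emph{Compositio Math.} 82 (1992).
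\bibitem[BMZ13]{BMZ} Yu. Bilu, D. Masser and U. Zannier, An effective ``theorem of Andr\'e'' for CM-points on a plane curve, \emph{Math. Proc. Cambridge Philos. Soc.} 154 (2013).
\bibitem[BP11]{BP} Yu. Bilu and P. Parent, Runge's method and modular curves, \emph{Int. Math. Res. Not.} (2011).
\bibitem[Bom83]{Bom} E. Bombieri, On Weil's ``th\'eor\`eme de d\'ecomposition'', \emph{Amer. J. Math.} 105 (1983).
\bibitem[Coh84]{Coh} P. Cohen, On the coefficients of the transformation polynomials for the elliptic modular function, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984).
\bibitem[DO25]{DO} C. Daw and M. Orr, Zilber--Pink in a product of modular curves assuming multiplicative degeneration, \emph{Duke Math. J.} 174 (2025).
\bibitem[DOP25]{DOP} C. Daw, M. Orr and G. Papas, Some new cases of Zilber--Pink in $Y(1)^3$, arXiv:2510.09603.
\bibitem[EHK12]{EHK} J. Ellenberg, C. Hall and E. Kowalski, Expander graphs, gonality, and variation of Galois representations, \emph{Duke Math. J.} 161 (2012).
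\bibitem[GR14]{GR} \'E. Gaudron and G. R\'emond, Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies, \emph{Comment. Math. Helv.} 89 (2014).
\bibitem[Hab10]{Hab} P. Habegger, Weakly bounded height on modular curves, \emph{Acta Math. Vietnam.} 35 (2010).
\bibitem[HP12]{HP} P. Habegger and J. Pila, Some unlikely intersections beyond Andr\'e--Oort, \emph{Compos. Math.} 148 (2012).
\bibitem[Ker26]{Kerr} B. Kerr, A simpler proof that there are no Landau--Siegel zeros, arXiv:2610.21099.
\bibitem[K\"uh12]{Kuh} L. K\"uhne, An effective result of Andr\'e--Oort type, \emph{Ann. of Math.} 176 (2012).
\bibitem[OAI26a]{OAI1} OpenAI, Uniform exclusion of Landau--Siegel zeros, preprint, 2026.
\bibitem[OAI26b]{OAI2} OpenAI, Quaternionic division points on curves in the Siegel threefold, preprint, 2026.
\bibitem[Pap23]{Pap} G. Papas, Effective Brauer--Siegel on some curves in $Y(1)^n$, arXiv preprint, 2023.
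\bibitem[Pap24]{Pap24} G. Papas, Zilber--Pink in $Y(1)^n$: beyond multiplicative degeneration, arXiv preprint, 2024.
\bibitem[Pap26]{Pap26} G. Papas, The Zilber--Pink conjecture for curves in $Y(1)^3$, arXiv:2611.39180.
\bibitem[Sil86]{Sil} J. Silverman, Heights and elliptic curves, in \emph{Arithmetic Geometry}, Springer, 1986.
\bibitem[Tat51]{Tat} T. Tatuzawa, On a theorem of Siegel, \emph{Jap. J. Math.} 21 (1951).
\end{thebibliography}

\end{document}
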